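# Sharp time-step rates for non-conservative McKean particle systems, and weak order one for the Euler scheme with Lipschitz coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Le Cavil, Oudjane and Russo proved that their weighted particle algorithm, with $N$ particles and time step $h$, has mean square error $O(h+1/N)$. They conjectured the rate $O(h^2+1/N)$. We prove this rate for bounded Lipschitz coefficients with uniformly elliptic noise and a Lipschitz kernel. Without ellipticity it fails for Lipschitz data, and the sharp rate for $C^{1,\alpha}$ data is $h^{1+\alpha}+1/N$. The main step concerns ordinary SDEs: for bounded, Lipschitz, uniformly elliptic coefficients, the marginals of the Euler scheme converge at rate $O(h)$ in the 1-Wasserstein distance, with no logarithmic loss.

## 1. Introduction

### 1.1 The problem

Let $W$ be a $q$-dimensional Brownian motion. On $[0,T]\times\mathbb R^d$ consider

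$$
\begin{aligned}
dY_t&=g(t,Y_t,u_t(Y_t))\,dt+\Phi(t,Y_t,u_t(Y_t))\,dW_t,\qquad Y_0\sim\zeta_0,\\
u_t(y)&=\mathbb E\Big[K(y-Y_t)\exp\int_0^t\Lambda(s,Y_s,u_s(Y_s))\,ds\Big].
\end{aligned}\tag{1}
$$

Put $h=T/n$, $t_k=kh$ and $\underline s=h\lfloor s/h\rfloor$. Let $(Y_0^j,W^j)_{j\le N}$ be independent copies of $(Y_0,W)$. The algorithm of [1] starts from $\xi_0^j=Y_0^j$, $\tilde u_0=K*\zeta_0$ and is given by

$$
\begin{aligned}
d\xi^j_s&=g(\underline s,\xi^j_{\underline s},\tilde u_{\underline s}(\xi^j_{\underline s}))\,ds+\Phi(\underline s,\xi^j_{\underline s},\tilde u_{\underline s}(\xi^j_{\underline s}))\,dW^j_s,\\
\tilde u_t(y)&=\frac1N\sum_{j=1}^N K(y-\xi^j_t)\tilde V^j_t,\qquad 
\tilde V_t^j=\exp\int_0^t\Lambda(\underline s,\xi^j_{\underline s},\tilde u_{\underline s}(\xi^j_{\underline s}))\,ds .
\end{aligned}
$$

We use the following hypotheses, with $\beta\in[\frac12,1]$ and $\alpha\in(0,1]$.

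- **(H$_\beta$)** The functions $\Phi,g,\Lambda$ of $(t,x,z)$ are uniformly Lipschitz in $(x,z)$ and uniformly $\beta$-Hölder in $t$, and $\Lambda$ is bounded. The kernel $K$ is a bounded Lipschitz probability density. The law $\zeta_0$ has a second moment.
- **(E)** $\Phi$ and $g$ are bounded, and $\Phi\Phi^\top\ge\lambda I$ for some $\lambda\in(0,1]$.
- **(D$_\alpha$)** The gradients of $\Phi,g,\Lambda$ in $(x,z)$ are $\alpha$-Hölder in $(x,z)$, uniformly in $t$, and $\nabla K$ is $\alpha$-Hölder.

Hypothesis (H$_{1/2}$) is Assumption 2 of [1]. Under it, (1) has a unique strong solution [1, Theorem 2.8].

### 1.2 Previously known results

**This algorithm.** Theorem 4.2 of [1] states that, under (H$_{1/2}$),

$$\sup_t\mathbb E\|\tilde u_t-u_t\|_\infty^2\le C(h+1/N)$$

if $K$ has an integrable Fourier transform. It gives the same bound in $L^2$ if $K\in W^{1,2}$. Remark 4.3 of [1] conjectures the rate $h^2+1/N$, with numerical support. The later semilinear analysis [2] also has order $1/2$ in $h$.

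**Conservative McKean equations ($\Lambda=0$).** Weak order one is known for smooth data, by work of Kohatsu-Higa and Ogawa [3], Bencheikh and Jourdain [4], and Frikha and Song [5]. In [5], order one requires Lipschitz second derivatives. For elliptic, parabolically $\eta$-Hölder coefficients with $\eta\le1$, the order obtained there is $\eta/2$.

**Ordinary elliptic SDEs.** Weak order one for smooth data is classical [6]. For $\eta$-Hölder coefficients with $\eta<1$, Mikulevičius and Platen [7] obtain order $\eta/2$; see also [8]. Holland [9] obtains almost $(1+\eta)/2$ for an $\eta$-Hölder drift, but with a $C^{1,1}$ diffusion coefficient.

A Wasserstein bound $\mathcal W_1=O(h)$ follows from Gobet and Labart [10] for $C_b^3$ coefficients, as noted by Sbai (see [11]). For $C_b^2$ coefficients that are $\beta$-Hölder in time, Alfonsi, Jourdain and Kohatsu-Higa [11] bound every $\mathcal W_p$ by $Ch^\beta$ if $\beta<1$, and by $Ch\sqrt{\log(1/h)}$ if $\beta=1$.

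**Ordinary degenerate SDEs.** Mikulevičius [12] obtains order $r/2-1$ for data of smoothness $r\in(2,4]$.

### 1.3 New results

Constants $C$ never depend on $h$ or $N$.

**Theorem 1.** *Assume* (H$_\beta$). *Then*

$$\mathbb E\sup_{t\le T}\|\tilde u_t-u_t\|_\infty^2\le C\Big(h^{2\kappa}+\frac1N\Big)\tag{2}$$

*in each of the following cases:*

- (a) *$\kappa=1/2$, with no further assumption;*
- (b) *$\kappa=\beta$, under* (E);
- (c) *$\kappa=\min\{\beta,(1+\alpha)/2\}$, under* (D$_\alpha$).

*The same bound holds for $\sup_t\mathbb E\|\tilde u_t-u_t\|_2^2$ if $K\in W^{1,2}$ and, in case* (c), *also $\|\nabla K(\cdot+z)-\nabla K\|_2\le C|z|^\alpha$.*

So for coefficients that are Lipschitz in time, the conjectured rate holds under either (E) or (D$_1$). In all cases the Fourier condition on $K$ is removed, and the time supremum in (2) is inside the expectation. As in [1], the kernel is fixed; we do not treat the limit $K\to\delta_0$.

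**Theorem 2.** *All the exponents in* (2) *are optimal. In each case, and for all $\alpha,\beta$, there are admissible bounded coefficients, with $T=1$ and $K$ Gaussian, such that*

$$\mathbb E|\tilde u_1(0)-u_1(0)|^2\ge C^{-1}(h^{2\kappa}+1/N)$$

*for all $N$ and all small dyadic $h$. In case* (a) *the coefficients can be taken independent of time.*

Theorem 1 rests on two results for ordinary SDEs. Let $X_0=\bar X_0=x_0$ and

$$
\begin{aligned}
dX_s&=b(s,X_s)ds+\sigma(s,X_s)dW_s,& V_t&=\exp\int_0^tc(s,X_s)ds,\\
d\bar X_s&=b(\underline s,\bar X_{\underline s})ds+\sigma(\underline s,\bar X_{\underline s})dW_s,&\bar V_t&=\exp\int_0^tc(\underline s,\bar X_{\underline s})ds.
\end{aligned}
$$

Write $a=\sigma\sigma^\top$, $\theta=(a/2,b,c)$ and

$$\operatorname{Err}_t(f)=\mathbb E[f(\bar X_t)\bar V_t]-\mathbb E[f(X_t)V_t].$$

We always assume:

- **(L)** $\sigma,b,c$ are uniformly Lipschitz in $x$ and uniformly $\frac12$-Hölder in $t$, and $c$ is bounded.

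The classical strong error estimate gives

$$|\operatorname{Err}_t(f)|\le C(1+|x_0|)\|f\|_{W^{1,\infty}}\sqrt h.\tag{3}$$

In (3) and in the next two theorems, $C$ is independent of $t$, $x_0$ and $f$.

**Theorem 3.** *Assume* (L), *that $\theta$ is bounded, and that $a\ge\lambda I$. Suppose that, for some $\beta\in(\frac12,1]$, $L<\infty$ and $\ell\ge0$,*

$$\|\theta(t)-\theta(s)\|_\infty\le L(t-s)^\beta+\int_s^t\ell\quad(s<t),\qquad \sup_{0<r\le T}\int_{r/2}^r\ell^2\le L.\tag{4}$$

*Then $|\operatorname{Err}_t(f)|\le C\|f\|_{W^{1,\infty}}h^\beta$. Moreover,*

$$\sup_{t\le T}\mathcal W_1\big(\operatorname{Law}X_t,\operatorname{Law}\bar X_t\big)\le Ch^\beta.$$

Taking $\beta=1$ and $\ell=0$ gives order one for Lipschitz coefficients. The function $\ell$ is needed for the application to (1).

**Theorem 4.** *Assume* (L). *Suppose that $\sigma,b,c$ are uniformly $\beta$-Hölder in time, and that their spatial gradients are uniformly $\alpha$-Hölder in space. Then, with no ellipticity assumption,*

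$$|\operatorname{Err}_t(f)|\le C(1+|x_0|^2)\|f\|_{C_b^{1,\alpha}}\big(h^\beta+h^{(1+\alpha)/2}\big).$$

To our knowledge, Theorems 3 and 4 are new even for $c=0$.

The proof of Theorem 3 has two ideas. An entropy estimate shows that one Euler step is nearly reversible, which turns the local error into a discrete Dirichlet form. Square-function estimates then remove the logarithm that a direct bound on this form would produce.

## 2. Approximate symmetry of an Euler step

In this section (L) holds, $\theta$ is bounded and $a\ge\lambda I$. Condition (4) is not used. Write $\Delta_z\phi(x)=\phi(x+z)-\phi(x)$, and let $\Gamma_A$ be the centred Gaussian density with covariance $A$.

For $k\ge1$, let $p_k>0$ be the density of the measure $\phi\mapsto\mathbb E[\bar V_{t_k}\phi(\bar X_{t_k})]$. Set

$$\epsilon_k=\sqrt h+\sup_{|z|\le\sqrt h}\|\Delta_z\sqrt{p_k}\|_2 .$$

We use the Gaussian bound of Lemaire and Menozzi [13, Theorem 2.1]. For bounded $b$ and bounded, uniformly elliptic, spatially Hölder $a$, the density of $\bar X_{t_k}$ is at most $Ct_k^{-d/2}\exp(-|x-x_0|^2/(Ct_k))$, uniformly in $h$ and $x_0$.

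For a scale $0<R\le\sqrt T$, define

$$\rho(x)=R^{-d}e^{-\sqrt{1+|x-x_0|^2/R^2}},\qquad \|\phi\|^2=\int|\phi|^2\rho,$$

$$I_R=\{k:\ 1\le k<n,\ R^2/4\le t_k\le R^2\}.$$

In Sections 2 and 3, a norm without a subscript is this weighted norm, and constants are independent of $R$ and $x_0$. We have

$$\int\rho\le C,\qquad|\nabla\rho|\le\rho/R,\qquad\rho(x+z)\le e^{|z|/R}\rho(x).$$

Since $\bar V$ is bounded, for $k\in I_R$ we also have

$$h\le R^2,\qquad p_k+p_{k+1}\le C\rho.\tag{5}$$

Fix $k\in I_R$ and $0<\delta\le h$, and put $s=t_k+\delta$. Define

$$\gamma(x,z)=e^{\delta c(t_k,x)}\Gamma_{\delta a(t_k,x)}(z-\delta b(t_k,x)),\qquad m(x,z)=p_k(x)\gamma(x,z),$$

$$\langle F\rangle=\iint Fm\,dx\,dz=\mathbb E\big[\bar V_sF(\bar X_{t_k},\bar X_s-\bar X_{t_k})\big].$$

The symbol $G(z)$ denotes $C\delta^{-d/2}e^{-|z|^2/(C\delta)}$, where $C$ may change from line to line. Since $\delta\le h\le R^2$, it absorbs factors $e^{|z|/R}$ and powers of $|z|/\sqrt\delta$. Note that $m\le\rho(x)G(z)$.

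Consider the two measure-preserving involutions

$$S(x,z)=(x+z,-z),\qquad S'(x,z)=(x,-z).$$

We can write $\gamma=\delta^{-d/2}e^{\delta c}\Gamma_a(z/\sqrt\delta-\sqrt\delta\, b)$. Because $\Gamma_a$ is even, $\gamma\circ S$ and $\gamma\circ S'$ have the same form. Their parameters $(a,\sqrt\delta b,\delta c)$ differ from those of $\gamma$ by $O(|z|+\sqrt\delta)$, and lie in a fixed compact convex set on which $a\ge\lambda I$. The mean value theorem gives

$$
|\gamma\circ S-\gamma|+|\gamma\circ S'-\gamma|\le\sqrt\delta\,G,\qquad
\Big|\log\frac{\gamma}{\gamma\circ S}\Big|\le C\sqrt\delta\Big(1+\frac{|z|}{\sqrt\delta}\Big)^3.\tag{6}
$$

**Lemma 5.** *If $|F(x,z)|$ is bounded by a polynomial in $|z|$, then*

$$|\langle F\circ S\rangle-\langle F\rangle|+|\langle F\circ S'\rangle-\langle F\rangle|\le\epsilon_k\int G(z)\|F(\cdot,z)\|\,dz.$$

*Proof.* Cutting $z$ into pieces of length at most $\sqrt h$ gives $\|\Delta_z\sqrt{p_k}\|_2\le(1+|z|/\sqrt h)\epsilon_k$. Factoring $\Delta_zp_k$ as a difference of squares and using (5), we get

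$$\|\rho^{-1/2}\Delta_zp_k\|_2\le Ce^{|z|/R}(1+|z|/\sqrt h)\epsilon_k.$$

By (6), both $|m\circ S-m|$ and $|m\circ S'-m|$ are at most $G(z)(|\Delta_zp_k|+\sqrt h\,p_k)$. Finally, $\langle F\circ S\rangle-\langle F\rangle=\iint F\,(m\circ S-m)$, and likewise for $S'$. Apply Cauchy–Schwarz in $x$. ∎

**Lemma 6 (entropy estimate).** $\sum_{k\in I_R}\epsilon_k^2\le C$.

*Proof.* Take $\delta=h$ and put $H_k=\int p_k\log(R^dp_k)$. On bounded subsets of $[0,\infty)$ we have $|y\log y|\le C\sqrt y$. So (5) gives

$$\int p_j|\log(R^dp_j)|\le C,\qquad j\in\{k,k+1\}.\tag{7}$$

Define

$$m'(x,z)=p_{k+1}(x+z)\,\gamma(S(x,z)),\qquad D_k=\iint(\sqrt m-\sqrt{m'})^2.$$

The image of $m$ under $(x,z)\mapsto x+z$ has density $p_{k+1}$. Also $\iint m'=\int e^{hc(t_k,\cdot)}p_{k+1}$. Hence the masses of $m$ and $m'$ differ by $O(h)$.

The inequality $y\log(y/y')\ge(\sqrt y-\sqrt{y'})^2+y-y'$ and (7) now give

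$$D_k\le\Big\langle\log\frac m{m'}\Big\rangle+Ch\le H_k-H_{k+1}+\Big\langle\log\frac\gamma{\gamma\circ S}\Big\rangle+Ch.$$

The function $\log(\gamma/\gamma\circ S)$ changes sign under $S$. Lemma 5, (6) and $\epsilon_k\ge\sqrt h$ therefore yield

$$D_k\le H_k-H_{k+1}+C\sqrt h\,\epsilon_k.\tag{8}$$

To bound $D_k$ from below, use the identity

$$\sqrt\gamma\,\big(\sqrt{p_k(x)}-\sqrt{p_{k+1}(x+z)}\big)=\sqrt m-\sqrt{m'}+\sqrt{p_{k+1}(x+z)}\,\big(\sqrt{\gamma\circ S}-\sqrt\gamma\big).$$

For $|z|\le2\sqrt h$ we have $\gamma\ge C^{-1}h^{-d/2}$, and (6) gives $(\sqrt{\gamma\circ S}-\sqrt\gamma)^2\le Ch^{1-d/2}$. With $\omega(z)=\|\sqrt{p_k}-\sqrt{p_{k+1}}(\cdot+z)\|_2$, it follows that

$$h^{-d/2}\int_{|z|\le2\sqrt h}\omega(z)^2dz\le C(D_k+h).$$

By translation invariance, $\|\Delta_\zeta\sqrt{p_k}\|_2\le\omega(z-\zeta)+\omega(z)$. For $|\zeta|\le\sqrt h$, square this and average over $|z|\le\sqrt h$. This gives $\epsilon_k^2\le C_0(D_k+h)$ with a fixed constant $C_0$. By (8) and Young's inequality,

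$$\epsilon_k^2\le2C_0(H_k-H_{k+1})+Ch.$$

Sum over the consecutive indices in $I_R$ and use (7). ∎

For $\phi,\psi\in C_b^2$, define

$$B(\phi,\psi)=\langle\Delta_z\phi(x)\cdot\psi(x+z)\rangle,\qquad\mathcal E(\phi,\psi)=\langle\Delta_z\phi\cdot\Delta_z\psi\rangle.$$

The form $\mathcal E$ is symmetric.

**Lemma 7.** *Let $\mu=\min\{\|\nabla\phi\|_\infty\|\psi\|,\ \|\nabla\phi\|\,\|\psi\|_\infty\}$. Then*

$$|B(\phi,\psi)-\tfrac12\mathcal E(\phi,\psi)|\le C\sqrt h\,\epsilon_k\mu,\tag{9}$$

$$|\mathcal E(\phi,\psi)|\le Ch\|\nabla\phi\|\,\|\nabla\psi\|,\tag{10}$$

$$|\mathcal E(\phi,\psi)|\le Ch\|D^2\phi\|\,\|\psi\|+C\sqrt h\,\epsilon_k\mu.\tag{11}$$

*Proof.* Taylor's formula gives

$$\|\Delta_z\phi\|\le|z|e^{|z|/R}\|\nabla\phi\|,\qquad\|\Delta_z\phi+\Delta_{-z}\phi\|\le|z|^2e^{|z|/R}\|D^2\phi\|.$$

The first bound and $m\le\rho G$ prove (10).

Let $F=\psi(x)\cdot\Delta_z\phi(x)$, so that $\|F(\cdot,z)\|\le|z|e^{|z|/R}\mu$. By Lemma 5, the numbers $\langle F\rangle$, $\langle F\circ S\rangle$ and $\langle F\circ S'\rangle$ differ by at most $C\sqrt h\,\epsilon_k\mu$. Moreover,

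$$B=-\langle F\circ S\rangle,\qquad\mathcal E=-\langle F\rangle-\langle F\circ S\rangle.$$

This proves (9). For (11), replace $S$ by $S'$ in the formula for $\mathcal E$, and note that $F+F\circ S'=\psi\cdot(\Delta_z\phi+\Delta_{-z}\phi)$. ∎

## 3. Proof of Theorem 3

We may assume $\lambda\le1$. We call a function *smooth* if its spatial derivatives of all orders, including order zero, are bounded and jointly continuous.

**Lemma 8.** *Suppose $\partial_\tau y=\frac12A:D^2y+F$, where $y,A,F$ are smooth and $A\ge\lambda I$. Then*

$$\frac d{d\tau}\|\nabla y\|^2+\frac\lambda2\|D^2y\|^2\le CR^{-2}\|\nabla y\|^2+C\|F\|^2.\tag{12}$$

*Consequently, if $\tau_1-\tau_0\le R^2$,*

$$\int_{\tau_0}^{\tau_1}\|D^2y\|^2\le C\|\nabla y(\tau_0)\|^2+C\int_{\tau_0}^{\tau_1}\|F\|^2.\tag{13}$$

*Here $C$ depends only on $d,T,\lambda,\|A\|_\infty,\|\nabla A\|_\infty$.*

*Proof.* With $y_l=\partial_ly$,

$$\frac d{d\tau}\int y_l^2\rho=\int y_l\,(A:D^2y_l+\partial_lA:D^2y+2\partial_lF)\,\rho.$$

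Integrate the first and last terms by parts and sum over $l$. Since $|\nabla\rho|\le\rho/R$ and $1\le\sqrt T/R$, the result is at most

$$-\lambda\|D^2y\|^2+CR^{-1}\|\nabla y\|\|D^2y\|+C\|F\|\big(\|D^2y\|+R^{-1}\|\nabla y\|\big).$$

Young's inequality gives (12), and Gronwall's lemma gives (13). ∎

### Step 1. Error representation

Fix $t>0$ and assume $\|f\|_{W^{1,\infty}}\le1$. The laws involved depend on $\sigma$ only through $a$, so we take $\sigma=a^{1/2}$. Mollifying $a,b,c,f$ in space preserves the hypotheses with uniform constants. For fixed $h$, both expectations in $\operatorname{Err}_t(f)$ converge as the mollification is removed. We may thus assume that the data are smooth. No constant below depends on this extra smoothness.

Let $U$ be the smooth solution of

$$\partial_sU+\tfrac12a:D^2U+b\cdot\nabla U+cU=0,\qquad U(t)=f,$$

and put $w=(D^2U,\nabla U,U)$. Writing $\tau=t-s$, we claim that

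$$|U|+|\nabla U|\le C,\qquad|D^2U|\le C\tau^{-1/2}.\tag{14}$$

The Feynman–Kac formula gives $|U|\le C$. For any $x_1$, it also gives $|U-f(x_1)|\le C\sqrt\tau$ on the cylinder $[s,t]\times\{|x-x_1|\le\sqrt\tau\}$. The function $U-f(x_1)$ solves the same equation with the Hölder right-hand side $-cf(x_1)$. By (L), the coefficients are uniformly parabolically Hölder. The interior Schauder estimate [14, Chapter 8], rescaled to this cylinder, gives

$$\sqrt\tau\,|\nabla U(s,x_1)|+\tau|D^2U(s,x_1)|\le C(\sqrt\tau+\tau).$$

This proves (14).

As in Talay and Tubaro [6], Itô's formula gives $\operatorname{Err}_t(f)=\int_0^t\mathcal I(s)\,ds$, where

$$\mathcal I(s)=\mathbb E\big[\bar V_s\big(\theta(\underline s,\bar X_{\underline s})-\theta(s,\bar X_s)\big)\cdot w(s,\bar X_s)\big].$$

By (L) and (14), $|\mathcal I(s)|\le C\sqrt h\,(t-s)^{-1/2}$. The interval $[0,h\wedge t]$ therefore contributes at most $Ch$.

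Divide the remaining times into the blocks

$$J_R=[R^2/2,R^2)\cap[h,\infty),\qquad R^2=2^{-j}t,\quad j\ge0.$$

If $s\in J_R$ and $\underline s=t_k$, then $t_k\ge s/2$, so $k\in I_R$. We use Section 2 with $\delta=s-t_k$, ignoring the finitely many grid times. Then

$$\mathcal I(s)=\big\langle(\theta(\underline s,x)-\theta(s,x))\cdot w(s,x+z)\big\rangle-B(\theta(s),w(s)).$$

Put $\eta(s)=\sqrt h\,\epsilon_k+\int_{\underline s}^s\ell$. By Lemma 6, Cauchy–Schwarz and (4),

$$\int_{J_R}\eta^2\le2h^2\sum_{k\in I_R}\epsilon_k^2+2h^2\int_{R^2/4}^{R^2}\ell^2\le Ch^2.\tag{15}$$

Since $\langle|w(s,x+z)|\rangle\le C\|w(s)\|$, the bounds (4), (9) and (14) give

$$|\mathcal I(s)|\le Ch^\beta(t-s)^{-1/2}+C\eta(s)\|w(s)\|+|\mathcal E(\theta(s),w(s))|.\tag{16}$$

The first term integrates to $O(h^\beta)$. We show that the other two integrate to $O(h)$.

From now on we use the variable $\tau=t-s$. Put $v(\tau)=U(t-\tau)$. Unless stated otherwise, $a,b,c$ are evaluated at time $t-\tau$. Thus

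$$\partial_\tau v=\tfrac12a:D^2v+b\cdot\nabla v+cv,\qquad v(0)=f.$$

### Step 2. The blocks with $j\ge1$

Here $\tau\ge t/2$, so $|w|\le Ct^{-1/2}$. Apply (13) to $y=\partial_lv$. Its source term is $\frac12\partial_la:D^2v+\partial_l(b\cdot\nabla v+cv)$, which is $O(t^{-1/2})$. We obtain $\int_{J_R}\|\nabla w\|^2\le C/t$. By (10), (15) and Cauchy–Schwarz,

$$\int_{J_R}\big(\eta\|w\|+|\mathcal E(\theta,w)|\big)\le ChRt^{-1/2}=Ch\,2^{-j/2}.$$

The sum over $j\ge1$ is $O(h)$.

### Step 3. Square-function estimates on the last block

Now $R^2=t$. All time integrals in this step are over $0\le\tau\le t/2$. Applying (13) to $v$ gives

$$\int\|w\|^2\le C.\tag{17}$$

We freeze $a$ at the terminal time and smooth it at the parabolic scale:

$$A(\tau)=\Gamma_{\tau I}*a(t,\cdot),\qquad r(\tau)=a(t-\tau,\cdot)-A(\tau).$$

Then $A\ge\lambda I$, and

$$|A|+|\nabla A|+|\nabla r|\le C,\qquad|D^2A|\le C\tau^{-1/2},\qquad|r|\le C\sqrt\tau.\tag{18}$$

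Each entry of $A$ solves the heat equation, so (13) gives $\int\|D^2A\|^2\le C$. By (4) and the heat equation,

$$\|r(\tau)\|\le C\tau^\beta+C\int_0^\tau\big(\ell(t-\tau')+\|D^2A(\tau')\|\big)d\tau'.$$

We apply Hardy's inequality $\int(\tau^{-1}\int_0^\tau\phi)^2d\tau\le4\int\phi^2$, together with (4) and $\beta>1/2$. This yields

$$\int\big(\|D^2A\|^2+\tau^{-2}\|r\|^2\big)\le C.\tag{19}$$

Split $v=v^\sharp+v^\flat$, where

$$\partial_\tau v^\sharp=\tfrac12A:D^2v^\sharp,\qquad v^\sharp(0)=f.$$

Put $e_i=\|D^iv^\sharp\|^2$. By (13), $\int e_2\le C$. Applying (12) to the first and second derivatives of $v^\sharp$ and using (18), we get

$$e_2'+\tfrac\lambda2e_3\le CR^{-2}e_2,\qquad e_3'+\tfrac\lambda2e_4\le CR^{-2}e_3+C\tau^{-1}e_2.$$

Multiply these by $\tau$ and $\tau^2$ respectively, and integrate by parts. Since $\tau\le R^2$, we get $\int\tau e_3\le C\int e_2$ and $\int\tau^2e_4\le C\int(\tau e_3+e_2)$. Hence

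$$\int\big(\|D^2v^\sharp\|^2+\tau\|D^3v^\sharp\|^2+\tau^2\|D^4v^\sharp\|^2\big)\le C.\tag{20}$$

The remainder satisfies $v^\flat(0)=0$ and

$$\partial_\tau v^\flat=\tfrac12a:D^2v^\flat+\tfrac12r:D^2v^\sharp+b\cdot\nabla v+cv.$$

So $y=\partial_lv^\flat$ solves $\partial_\tau y=\frac12a:D^2y+F$, where (14) and (18) give

$$|F|\le C\big(1+|D^2v|+|D^2v^\sharp|+\sqrt\tau\,|D^3v^\sharp|\big).$$

By (13), (17) and (20),

$$\int\|D^3v^\flat\|^2\le C.\tag{21}$$

### Step 4. The contribution of the last block

By (15) and (17), $\int_{J_R}\eta\|w\|\le Ch$. By (10) and (17), the terms $\mathcal E(b,\nabla v)$ and $\mathcal E(c,v)$ also contribute $O(h)$. It remains to treat

$$\mathcal E(a,D^2v)=\mathcal E(a,D^2v^\flat)+\mathcal E(A,D^2v^\sharp)+\mathcal E(D^2v^\sharp,r).$$

Use (10) for the first term, and (11) with (18) for the other two:

$$
\begin{aligned}
|\mathcal E(a,D^2v)|\le{}&Ch\Big(\|D^3v^\flat\|+\|D^2A\|\,\|D^2v^\sharp\|+\tau\|D^4v^\sharp\|\cdot\frac{\|r\|}\tau\Big)\\
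&+C\eta\,\big(\|D^2v^\sharp\|+\sqrt\tau\,\|D^3v^\sharp\|\big).
\end{aligned}
$$

By Cauchy–Schwarz, (15) and (19)–(21), the integral over $J_R$ is at most $Ch$. This proves $|\operatorname{Err}_t(f)|\le Ch^\beta$.

If $c=0$, the component $U$ can be dropped from $w$. The argument then uses only the bound $\|\nabla f\|_\infty\le1$. Truncation and Kantorovich duality give the $\mathcal W_1$ estimate. ∎

## 4. Proof of Theorem 4

We combine the duality approach of Clément, Kohatsu-Higa and Lamberton [15] with a path-regularity estimate in the spirit of Zhang [16]. The essential point is that the bound is *linear* in the size of the second derivatives.

**Reductions.** Assume $h\le1$ and $\|f\|_{C_b^{1,\alpha}}\le1$. Adjoin $\int_0^sc$ as an extra coordinate $y$. Replace $f$ by $f(x)\chi(y)$, where $\chi\in C_b^\infty$ equals $e^y$ on the bounded range of that coordinate. This reduces the problem to $c=0$.

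Next, replace each coefficient $\phi(s,x)$ by $\phi(\underline s,x)$. Convolve the coefficients and $f$ in space with an even mollifier at scale $\sqrt h$. The data change uniformly by $O(h^\beta+h^{(1+\alpha)/2})$. By the usual Lipschitz stability estimate, so do both expectations in $\operatorname{Err}_t(f)$.

The new data have first derivatives bounded by $C$ and second derivatives bounded by $CM$, where $M=h^{(\alpha-1)/2}\ge1$. With $\nu=1+|x_0|$, it suffices to prove

$$|\operatorname{Err}_t(f)|\le C\nu^2Mh.\tag{22}$$

**Derivative estimates.** Let $U(s,x)=\mathbb E[f(X_t)\mid X_s=x]$. It has bounded spatial derivatives of all orders and solves the backward Kolmogorov equation between grid times. Denote the columns of $\sigma$ by $\sigma_j$. Evaluating at $(s,X_s)$, put

$$P=\nabla U,\qquad H=D^2U,\qquad Q_j=H\sigma_j,\qquad Z_j=(\sigma_j\cdot\nabla)D^2U.$$

Differentiating the equation and applying Itô's formula gives

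$$dP_l=-\Big(\partial_lb\cdot P+\sum_j\partial_l\sigma_j\cdot Q_j\Big)ds+\sum_j(Q_j)_l\,dW^j\tag{23}$$

and $dH=-\mathcal G\,ds+\sum_jZ_j\,dW^j$.

The entries of $\mathcal G$ are sums of terms of the types $D^2b\,P$, $\nabla b\,H$, $D^2\sigma\,Q$, $\nabla\sigma\nabla\sigma\,H$ and $\nabla\sigma\,Z$. In particular, $D^2\sigma$ multiplies $H$ only through $Q$, because

$$\tfrac12\partial_{kl}a:H=\sum_j\big(\partial_{kl}\sigma_j\cdot Q_j+\partial_k\sigma_j\cdot H\partial_l\sigma_j\big).$$

Therefore

$$|\mathcal G|\le C(|H|+|Z|)+CM(|P|+|Q|).$$

Apply Itô's formula to $|P|^2$, followed by Young's inequality and the backward Gronwall lemma. This gives $\sup_s\mathbb E|P_s|^2+\mathbb E\int|Q|^2\le C$. The same argument for $|H|^2$ gives

$$\sup_s\mathbb E|H_s|^2+\mathbb E\int|Z|^2\le C\,\mathbb E|H_t|^2+CM^2\,\mathbb E\int(|P|^2+|Q|^2)\le CM^2.$$

These estimates hold for every starting time and point. Hence $|\nabla U|\le C$ and $|D^2U|\le CM$. The equations for $P$ and $H$ also give

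$$\int_0^t\mathbb E\big(|P_s-P_{\underline s}|^2+|H_s-H_{\underline s}|^2\big)ds\le CM^2h.$$

We use the standard estimates

$$\|X_s\|_{L^4}+\|\bar X_s\|_{L^4}\le C\nu,$$

$$\|\bar X_s-X_s\|_{L^4}+\|X_s-X_{\underline s}\|_{L^4}+\|\bar X_s-\bar X_{\underline s}\|_{L^4}\le C\nu\sqrt h.$$

Suppressing the time argument $\underline s$ of the coefficients,

$$Q_s-Q_{\underline s}=(H_s-H_{\underline s})\sigma(X_s)+H_{\underline s}\big(\sigma(X_s)-\sigma(X_{\underline s})\big).$$

For $\Pi=(P,Q)$, Hölder's inequality now gives

$$\int_0^t\|\Pi_s\|_{L^2}ds\le C,\qquad\int_0^t\|\Pi_s-\Pi_{\underline s}\|_{L^{4/3}}ds\le C\nu M\sqrt h.\tag{24}$$

**Duality.** Put $E=\bar X-X$ and $\Sigma=(b,\sigma)$. Taylor's formula gives $\operatorname{Err}_t(f)=\mathbb E[P_t\cdot E_t]+O(\nu^2Mh)$. By (23), the product rule, Taylor's formula and (24),

$$
\begin{aligned}
\mathbb E[P_t\cdot E_t]&=\int_0^t\mathbb E\big[\Pi_s\cdot\big(\Sigma(\bar X_{\underline s})-\Sigma(X_s)-\nabla\Sigma(X_s)E_s\big)\big]ds\\
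&=-\int_0^t\mathbb E[\Pi_s\cdot D_s]\,ds+O(\nu^2Mh),
\end{aligned}
$$

where $D_s=\Sigma(\bar X_s)-\Sigma(\bar X_{\underline s})$.

Let $D_s'=\mathbb E[D_s\mid\mathcal F_{\underline s}]$. The Brownian increment is centred, so Taylor's formula gives $\|D'_s\|_{L^2}\le C\nu^2Mh$. Also $\|D_s-D_s'\|_{L^4}\le C\nu\sqrt h$. Finally,

$$\mathbb E[\Pi_s\cdot D_s]=\mathbb E[\Pi_s\cdot D_s']+\mathbb E\big[(\Pi_s-\Pi_{\underline s})\cdot(D_s-D_s')\big].$$

Together with (24), this proves (22). ∎

## 5. Proof of Theorem 1

By (1), $u$ is bounded, Lipschitz in space and $\frac12$-Hölder in time. Hence the frozen coefficients

$$(\sigma,b,c)(t,x)=(\Phi,g,\Lambda)(t,x,u_t(x))$$

satisfy (L). Let $(\bar X^j,\bar V^j)$ be their Euler schemes, driven by $(Y_0^j,W^j)$. These are i.i.d. Put

$$\hat u_t(y)=\frac1N\sum_jK(y-\bar X_t^j)\bar V_t^j,\qquad\bar u_t=\mathbb E\hat u_t.$$

### Step 1. The bias

We claim that

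$$\sup_t\|\bar u_t-u_t\|_\infty\le Ch^\kappa.\tag{25}$$

The difference $\bar u_t(y)-u_t(y)$ is the integral of $\operatorname{Err}_t(K(y-\cdot))$ against $\zeta_0(dx_0)$.

**Case (a)** follows from (3). This also covers case (b) with $\beta=1/2$.

**Case (b), $\beta>1/2$.** We must verify (4), which requires more time regularity of $u$. Section 2 applies to the frozen coefficients, since it does not use (4).

Fix a starting point $x_0$ and $1\le k<n$. Take $f=K(y-\cdot)$, $\delta=h$ and $R^2=t_k$. Then

$$\int f\,(p_{k+1}-p_k)=\langle\Delta_zf\rangle+O(h).$$

The function $\Delta_zf(x)$ changes sign under $S$. So Lemma 5 bounds the right side by $C\sqrt h\,\epsilon_k$, uniformly in $y$.

Define $\ell_h=h^{-1}\|\bar u_{t_{k+1}}-\bar u_{t_k}\|_\infty$ on $[t_k,t_{k+1})$. Jensen's inequality and Lemma 6 give, for $2h\le r\le T$,

$$\int_{r/2}^r\ell_h^2\le C\int\sum_{k\in I_{\sqrt r}}\epsilon_k(x_0)^2\,\zeta_0(dx_0)\le C.$$

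Along a subsequence $h\to0$, the functions $\ell_h$ converge weakly in $L^2_{\rm loc}((0,T])$ to some $\ell\ge0$ with $\sup_r\int_{r/2}^r\ell^2\le C$. By case (a), $\bar u\to u$ uniformly. Passing to the limit in $\|\bar u_{\underline t}-\bar u_{\underline s}\|_\infty\le\int_{\underline s}^{\underline t}\ell_h$ gives

$$\|u_t-u_s\|_\infty\le\int_s^t\ell$$

for $0<s<t$, and for $s=0$ by continuity. With (H$_\beta$) and (E), this implies (4) for a constant multiple of $\ell$. Theorem 3 gives (25).

**Case (c).** For $f=K(y-\cdot)$ we have

$$|f(Y_t)-f(Y_s)-\nabla f(Y_s)\cdot(Y_t-Y_s)|\le C|Y_t-Y_s|^{1+\alpha}.$$

Multiply the expression inside the absolute value by the exponential weight at time $s$ and take expectations. The stochastic integral has zero conditional mean, and the weight is Lipschitz in time. This gives $\|u_t-u_s\|_\infty\le C|t-s|^{(1+\alpha)/2}$.

Also, $u_t$ is bounded in $C_b^{1,\alpha}$ uniformly in $t$. So the frozen coefficients satisfy the hypotheses of Theorem 4 with time exponent $\kappa$, and (25) follows.

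### Step 2. The sampling error

We claim that

$$\mathbb E\sup_t\|\hat u_t-\bar u_t\|_\infty^2\le C/N.\tag{26}$$

Equip $\mathbb R^N$ with the norm $|z|_N^2=N^{-1}\sum_jz_j^2$. Put

$$\mathcal Z(t,y)=\big(K(y-\bar X_t^j)\bar V_t^j\big)_{j\le N},\qquad\Xi^2=1+\frac1N\sum_j[\bar X^j]^2_{C^{1/4}}.$$

Kolmogorov's criterion, applied conditionally on the initial points, gives $\mathbb E\,\Xi^2\le C$. We have

$$|\mathcal Z|_N\le C,\qquad\int|\mathcal Z(t,y)|_N^2\,dy\le C,$$

$$|\mathcal Z(t,y)-\mathcal Z(s,y')|_N\le C_1\big(|y-y'|+\Xi\,|t-s|^{1/4}\big).$$

Fix $t$ and $0<\varepsilon\le1$. Choose a maximal $\varepsilon/C_1$-separated subset of $\{y:|\mathcal Z(t,y)|_N>\varepsilon\}$. The open balls of radius $\varepsilon/(2C_1)$ around its points are disjoint, and $|\mathcal Z(t,\cdot)|_N\ge\varepsilon/2$ on them. So the subset has at most $C\varepsilon^{-d-2}$ points. Their images, together with $0$, form an $\varepsilon$-net of $\mathcal Z(t,\mathbb R^d)$.

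Discretizing time as well, we see that the range of $\mathcal Z$, with $0$ added, has covering numbers

$$\mathcal N(\varepsilon)\le C\,\Xi^4\varepsilon^{-d-6}.$$

Symmetrization and Dudley's entropy bound for Rademacher sums [17, Sections 2.2 and 2.3] bound the left side of (26) by

$$\frac CN\,\mathbb E\Big(\int_0^C\sqrt{\log(1+\mathcal N(\varepsilon))}\,d\varepsilon\Big)^2\le\frac CN\,(1+\mathbb E\log\Xi)\le\frac CN.$$

### Step 3. Stability

We use synchronous coupling, as in Sznitman [18]. Put

$$e(t)=\mathbb E\sup_{s\le t}\|\tilde u_s-u_s\|_\infty^2,\qquad 
\mathcal D(t)=\frac1N\sum_j\mathbb E\sup_{s\le t}\big(|\xi_s^j-\bar X_s^j|^2+|\tilde V_s^j-\bar V_s^j|^2\big).$$

Since $u$ is Lipschitz in space,

$$|\tilde u_s(\xi_s^j)-u_s(\bar X_s^j)|\le\|\tilde u_s-u_s\|_\infty+C|\xi_s^j-\bar X_s^j|.$$

The Lipschitz assumptions, the boundedness of $\Lambda$ and Doob's inequality give $\mathcal D(t)\le C\int_0^t(\mathcal D+e)$. For $s>0$ we also have

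$$\|\tilde u_s-\hat u_s\|_\infty\le\frac CN\sum_j\big(|\xi_s^j-\bar X_s^j|+|\tilde V_s^j-\bar V_s^j|\big),\tag{27}$$

while $\tilde u_0=u_0$. By (25)–(27),

$$e(t)\le C\big(\mathcal D(t)+h^{2\kappa}+1/N\big).$$

Gronwall's lemma yields $\mathcal D(T)+e(T)\le C(h^{2\kappa}+1/N)$. This proves (2).

### Step 4. The $L^2$ bound

If $K\in W^{1,2}$, then (27) also holds for the $L^2$ norm. Independence gives $\mathbb E\|\hat u_t-\bar u_t\|_2^2\le C\|K\|_2^2/N$.

For the bias, take $\|\psi\|_2\le1$ and put $f(x)=\int K(y-x)\psi(y)\,dy$. Then

$$\int\psi\,(\bar u_t-u_t)=\int\operatorname{Err}_t(f)\,\zeta_0(dx_0).$$

Cauchy–Schwarz gives $\|f\|_{W^{1,\infty}}\le C$. In case (c), the extra assumption on $K$ gives $\|f\|_{C_b^{1,\alpha}}\le C$. The estimates used in Step 1 therefore yield $\|\bar u_t-u_t\|_2\le Ch^\kappa$. The triangle inequality completes the proof. ∎

## 6. Proof of Theorem 2

Let $T=1$, $\zeta_0=\delta_0$, and let $K$ be the standard Gaussian density. Our coefficients will not depend on $u$. The particles are then independent, and

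$$\mathbb E|\tilde u_1(0)-u_1(0)|^2=|\operatorname{Err}_1(K)|^2+\frac1N\operatorname{Var}\big(K(\bar X_1)\bar V_1\big).$$

In both examples the variance converges to a positive limit as $h\to0$. It remains to bound the bias from below.

**Example 1: the exponent $\beta$.** Take $d=q=1$, $\Phi=1$, $g=0$ and $\Lambda=\Lambda(t)$. Hypotheses (E) and (D$_\alpha$) hold. The bias is comparable to the error of the left Riemann sum of $\Lambda$.

For $\beta=1$, take $\Lambda(t)=t$, for which this error has size $h/2$. For $\beta<1$, take the $\beta$-Hölder Weierstrass function

$$\Lambda(t)=\sum_{j\ge0}2^{-j\beta}\cos(2\pi2^jt).$$

Its integral is $0$. For $h=2^{-m}$, its Riemann sum is $\sum_{j\ge m}2^{-j\beta}\ge h^\beta$. This settles case (b), and case (c) when $\beta\le(1+\alpha)/2$.

**Example 2: the exponent $(1+\alpha)/2$ for $0\le\alpha<1$.** We use the known fact that the Euler scheme can leave an invariant manifold by a distance of order $\sqrt h$; see [19, Example 1.7]. Take $d=2$, $q=1$ and

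$$\Phi(x)=\begin{pmatrix}1\\\cos x_1\end{pmatrix},\qquad g(x)=\begin{pmatrix}0\\-\frac12\sin x_1\end{pmatrix},\qquad\Lambda(x)=|\sin(x_2-\sin x_1)|^{1+\alpha}.$$

Hypothesis (H$_1$) holds, and so does (D$_\alpha$) if $\alpha>0$. The exact solution is $X=(W,\sin W)$, so $V\equiv1$. The Euler scheme is $\bar X=(W,\sin W+E)$, where

$$E_s=\int_0^s(\cos W_{\underline r}-\cos W_r)\,dW_r+\frac12\int_0^s(\sin W_r-\sin W_{\underline r})\,dr.$$

By Itô's formula and stochastic Fubini, the second integral is $O(h)$ in $L^2$. The first has second moment

$$\int_0^s(r-\underline r)\,\mathbb E\sin^2W_{\underline r}\,dr+O(h^{3/2}).$$

Thus $\mathbb EE_s^2\ge h/C$ for $s\in[\frac12,1]$ and small $h$. The strong error estimate gives $\mathbb EE_s^4\le Ch^2$. By the Paley–Zygmund and Markov inequalities, there is $C_2$ such that, for these $s$ and small $h$,

$$\mathbb P\big(\sqrt h/C_2\le|E_s|\le1,\ |\bar X_1|\le C_2\big)\ge1/C_2.$$

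Since $K>0$ and $e^y-1\ge y$,

$$\mathbb E\big[K(\bar X_1)(\bar V_1-1)\big]\ge\int_{1/2}^1\mathbb E\big[K(\bar X_1)|\sin E_{\underline s}|^{1+\alpha}\big]ds\ge C^{-1}h^{(1+\alpha)/2}.$$

The functions $\Phi,g,K$ are smooth, so Theorem 4 with $c=0$ gives $\mathbb EK(\bar X_1)-\mathbb EK(X_1)=O(h)$. Because $\alpha<1$, we conclude that

$$\operatorname{Err}_1(K)\ge C^{-1}h^{(1+\alpha)/2}$$

for small $h$. Taking $\alpha=0$ settles case (a). Taking $\alpha>0$ settles the rest of case (c). ∎
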